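\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sign}{sign}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pmset}{\{\pm1\}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Chk}{\mathrm{Check}}
\newcommand{\Wrong}{\mathrm{Wrong}}
\newcommand{\Unlock}{\mathrm{Unlock}}
\newcommand{\YES}{\mathsf{YES}}
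\newcommand{\NO}{\mathsf{NO}}

\title{Distribution-Free Halfspace Testing with Samples and Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that distribution-free testing of halfspaces needs
$\Theta((n+\log(1/\delta))/\eps)$ samples even if the tester can also query the function. This
bound was known only for testers without queries. It holds against any finite number of adaptive
queries over $\R^n$, against any polynomial number of adaptive queries over $\pmset^n$, and against
$2^{\Omega(n)}$ non-adaptive queries over $\pmset^n$. We also show that it fails for exponentially
many adaptive queries over $\pmset^n$: for all constants $\alpha,\eps>0$, there is a one-sided
tester with $2^{\alpha n}$ queries and $O(1)$ samples.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

An algorithm that can evaluate a function wherever it likes ought to do better than one that has to
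wait for random examples. We ask whether this is so for testing halfspaces.

A \emph{halfspace} is a function $h(x)=\sign(\inn{w,x}-w_0)$, where $\sign(0)=1$. In
\emph{distribution-free} testing \cite{GGR98}, the input is a function $f$ together with an unknown
distribution $\cD$. The tester receives samples $(x,f(x))$ with $x\sim\cD$, and it may query $f$ at
points of its choice. With probability $1-\delta$, it must accept if $f$ is a halfspace, and reject
if $f$ is \emph{$\eps$-far}, meaning that
\[
  \dist_\cD(f,h):=\Pr_{x\sim\cD}[f(x)\ne h(x)]>\eps\qquad\text{for every halfspace }h.
\]
Chen, Ferreira Pinto Jr., Harms, Patel and Servedio \cite[Theorem~1.1]{CFHPS26} settled the case
where queries are forbidden. Over both $\R^n$ and $\pmset^n$, the number of samples needed is
$\Theta((n+\log(1/\delta))/\eps)$, and it is attained by the one-sided tester that just checks
whether its sample is linearly separable.

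We show that queries do not reduce this number. Throughout, $0<\eps\le1/8$, $0<\delta\le1/3$, $n$
is sufficiently large, and logarithms are base 2.

\begin{theorem}\label{thm:main}
The sample complexity of distribution-free halfspace testing is
$\Theta\big(\frac{n+\log(1/\delta)}{\eps}\big)$ for two-sided testers in each of these settings:
\begin{enumerate}
\item[(a)] domain $\R^n$, with any finite number of adaptive queries;
\item[(b)] domain $\pmset^n$, with $n^C$ adaptive queries, for any constant $C$;
\item[(c)] domain $\pmset^n$, with $2^{cn}$ non-adaptive queries, for an absolute constant $c>0$.
\end{enumerate}
\end{theorem}

It is natural to expect a common strengthening of (b) and (c), with $2^{cn}$ adaptive queries. That
statement is false. Our second theorem bounds the trade-off between samples and adaptive queries
from both sides.

\begin{theorem}\label{thm:tradeoff}
Let $n\le q\le2^{n/2}$ and $\kappa=n/\log q$. Consider distribution-free halfspace testers over
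$\pmset^n$ that make at most $q$ adaptive queries.
\begin{enumerate}
\item[(a)] Every such tester draws
$\Omega\big(\frac{\kappa\log\kappa+\log(1/\delta)}{\eps}\big)$ samples.
\item[(b)] If $q\ge(n/\eps)^{10}$, there is such a tester with one-sided error and $\delta=1/3$ that
draws $O\big(\frac{\kappa^2\log\kappa}{\eps^2}\big)$ samples.
\end{enumerate}
\end{theorem}

When $q$ is polynomial, $\kappa\log\kappa=\Theta(n)$. When $q=2^{\alpha n}$ and $\alpha,\eps$ are
constant, $O(1)$ samples suffice. Between these regimes our bounds do not match: for constant
$\eps$ they differ by a factor of $\kappa$. In particular, $o(n)$ samples suffice once
$\log q=\omega(\sqrt{n\log n})$, and we do not know whether every superpolynomial $q$ is enough.

\paragraph*{Comparison to prior work.}
Take $\eps$ and $\delta$ constant. For the total number of samples and queries, Glasner and Servedio
\cite{GS09} proved a lower bound of $\Omega((n/\log n)^{1/5})$, which Chen and Xie \cite{CX16} raised
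to $\widetilde\Omega(n^{1/3})$. The strongest previous bounds are those of Chen and Patel
\cite{CP22}. Over $\R^n$, they showed that a tester with finitely many queries needs
$\Omega(n/\log n)$ samples. Over the hypercube, they showed that a tester with $m$ samples needs
$\exp(\widetilde\Omega(\sqrt{n/m}))$ queries, for $n^{0.99}\le m\le O(n/\log^3n)$.
Theorem~\ref{thm:tradeoff}(a) improves this to $m^{\Omega(n/m)}$ queries, for all $m$ up to a
constant fraction of $n$. Queries are known to help a great deal in models that favor a particular
distribution \cite{MORS10,CFHS26}.

Our lower bounds start from the ``lock and key'' idea of \cite{CFHPS26}, in which a point stores a
secret linear function of itself, and a small shift of the secret couples the YES and NO cases.
Their construction was not designed for queries: its NO function is uniformly random, and its key
can be approximated by binary search. The general plan of hiding the unsampled part of the support
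from a querying tester goes back to \cite{GS09,CP22}. To carry it out with no logarithmic loss, we
adapt the coin-weighing designs of Lindstr\"om \cite{Lin65} (see also \cite{CM66}), in the
Fourier-analytic form given by Bshouty \cite{Bsh09}. Our upper bound uses the argument behind
Chow's theorem \cite{Cho61} and double sampling \cite{VC71}.

\paragraph*{Qualitative significance of these improvements.}
First, the usual cost of a distribution-free tester is its total number of samples and queries. For
constant $\delta$, Theorem~\ref{thm:main} shows that this cost is $\Theta(n/\eps)$ over $\R^n$, and
also over $\pmset^n$ whenever $\eps\ge n^{-O(1)}$. So checking a sample for separability is optimal
among all testers, and testing is as expensive as learning.

Second, the two domains behave differently. Without queries they have the same complexity. With
queries, an arbitrarily large budget is useless over $\R^n$, while over $\pmset^n$ a budget far
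smaller than the domain removes almost all need for samples.

Third, adaptivity matters. For small constant $\alpha$ and a budget of $2^{\alpha n}$ queries, an
adaptive tester needs $O(1)$ samples and a non-adaptive one needs $\Omega(n)$.

\section{Lower Bound Proof}\label{sec:lb}

This section treats the hypercube, which is the harder domain. The proof for $\R^n$ is in
Appendix~\ref{app:reals}. We first make the model precise.

\begin{definition}[Halfspace Testing with Queries]
A tester with $m$ samples receives $m$ independent labeled samples from $\cD$ and then queries $f$.
It halts with probability 1 on every input $(f,\cD)$. It accepts with probability at least
$1-\delta$ if $f$ is a halfspace, and rejects with probability at least $1-\delta$ if $f$ is
$\eps$-far under $\cD$. It is \emph{non-adaptive} if its queries depend only on its labeled samples
and its random coins. It is \emph{one-sided} if it never rejects a halfspace.
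\end{definition}

A tester that interleaves samples and queries can draw all of its samples in advance, so the order
is no restriction. In this section we identify $\pmset^n$ with $\zo^n$, which preserves halfspaces.

\subsection{Lower Bound ``Password'' Construction}

The construction has two integer parameters: a number of vertices $k=2^{12s}$, with $s$ a
sufficiently large integer, and a password length $r\ge1$. It works whenever $n\ge C_1rk$, for an
absolute constant $C_1\ge1$. We define two distributions $\YES$ and $\NO$ over inputs $(f,\cD)$.
Under $\YES$, the function is always a halfspace. Under $\NO$, it is $\eps$-far with probability at
least $0.99$. The main lemma says that they are hard to tell apart.

\begin{lemma}[Indistinguishability]\label{lem:indist}
There is an absolute constant $c_0>0$ with the following property. Suppose an algorithm draws
$m\le c_0k/\eps$ samples, and makes either at most $k^{r/12}/50$ adaptive queries or at most
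$2^{k/2}$ non-adaptive queries. Then its acceptance probabilities on $\YES$ and $\NO$ differ by at
most $1/25$.
\end{lemma}

For polynomially many queries we can take $r$ constant and $k=\Omega(n)$. The general choice of
parameters and the dependence on $\delta$ are in Appendix~\ref{app:tech}.

\subsubsection*{The Graph}

We need a sparse graph with no short cycles, and the usual greedy argument provides one. Let
$d=2^{10}$, and let $g\ge2$ be the largest even integer with $d^g\le k/2$. Fix a graph $G=([k],E)$
that is edge-maximal subject to having maximum degree at most $d$ and no cycle of length at most
$g$. Any two vertices of degree less than $d$ are within distance $g-1$, since otherwise we could
join them. So there are at most $d^g\le k/2$ such vertices, and
\[
  |E|\ge dk/4=256k .
\]

\subsubsection*{Passwords, Keys and Locks}

Let $T=2^s$ and $B=2^k$. Let $\cP=\{0,\dots,T-1\}^r$, so that $|\cP|=k^{r/12}$. Each vertex $v$
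will have a \emph{password} $p_v\in\cP$ and a \emph{key} $a_v\in[B]$. Each edge $e$ will have a
threshold $\theta_e$, which serves as its lock.

We first describe the function on an abstract domain $\cX$. This consists of all tuples
$(u,\pi,v,\pi',y)$ with $uv\in E$, $u<v$, $\pi,\pi'\in\cP$ and $y\in\{0,\dots,4B-1\}$. Define
\[
  F_{p,\theta}(u,\pi,v,\pi',y)=
  \begin{cases}
    +1&\text{if }\pi=p_u,\ \pi'=p_v\text{ and }y\ge\theta_{uv},\\
    -1&\text{otherwise.}
  \end{cases}
\]
A tester can read $\theta_{uv}$ by binary search, but only if it knows the passwords of both
endpoints. The next lemma, proved in Section~\ref{sec:embed}, moves these functions to the hypercube.

\begin{lemma}[Embedding]\label{lem:embed}
If $n\ge C_1rk$, there are an injection $\Enc\colon\cX\to\zo^n\setminus\{0\}$ and a fixed labeling
of the strings outside its image with the following properties. Let $f_{p,\theta}$ equal
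$F_{p,\theta}\circ\Enc^{-1}$ on the image, and the fixed labeling elsewhere. Then for every
$p\in\cP^k$:
\begin{enumerate}
\item If $a\in[B]^k$ and $\theta_{uv}=a_u+a_v$ for all $uv\in E$, then $f_{p,\theta}$ is a halfspace.
\item The strings of the form $\Enc(u,p_u,v,p_v,y)$ span a linear space of dimension less than $4k$.
\end{enumerate}
\end{lemma}

\subsubsection*{The Distributions $\YES$ and $\NO$}

Choose $p\in\cP^k$, $a\in[B]^k$ and $\beta\in\zo^E$ uniformly and independently, and set
\[
  \theta_{uv}=a_u+a_v\quad\text{under }\YES,
  \qquad\qquad
  \theta_{uv}=a_u+a_v+\beta_{uv}\quad\text{under }\NO .
\]
In both cases the function is $f=f_{p,\theta}$. With probability $4\eps$, the distribution $\cD$
picks a uniformly random edge $e=uv$ and outputs
\[
  z_e=\Enc(u,p_u,v,p_v,\theta_e-\beta_e).
\]
Otherwise it outputs the dummy string $0$. Note that $f(z_e)=+1$ exactly when $\beta_e=0$.

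Under $\YES$, the function is a halfspace by Lemma~\ref{lem:embed}. For $\NO$ we use a standard
counting bound.

\begin{proposition}\label{prop:random}
Let $N\ge64\ell$ distinct points lie in a linear space of dimension less than $\ell$, and label them
uniformly at random. With probability at least $1-2^{-\ell}$, every halfspace mislabels more than
$N/4$ of them.
\end{proposition}
\begin{proof}
Halfspaces have VC dimension at most $\ell$ on these points, so by the Sauer--Shelah lemma they
produce at most $(\mathrm eN/\ell)^\ell$ labelings. By Hoeffding's inequality, each makes at most
$N/4$ mistakes with probability at most $\mathrm e^{-N/8}$. With $x=N/\ell\ge64$, the union bound is
$(x\,\mathrm e^{1-x/8})^\ell\le2^{-\ell}$.
\end{proof}

Under $\NO$, the points $z_{uv}=\Enc(u,p_u,v,p_v,a_u+a_v)$ do not depend on $\beta$, so their labels
are uniformly random given the points. Apply Proposition~\ref{prop:random} with $\ell=4k$ and
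$N=|E|$. With probability at least $0.99$, every halfspace has error greater than
$4\eps\cdot\frac14=\eps$ under $\cD$.

\subsection{Proof of Indistinguishability (Lemma~\ref{lem:indist})}

\subsubsection{Proof Overview}

Let $U$ be the set of endpoints of the sampled edges. The tester knows the passwords in $U$, so it
can read the threshold of every edge of the induced subgraph $G[U]$, including edges that were never
sampled. We show that $G[U]$ is usually a forest. On a forest, the noise $\beta$ can be absorbed
into a small change of the keys. After this change, the $\YES$ and $\NO$ functions differ only at
points which are hard to find without the password and key of a vertex outside $U$.

\subsubsection{Proof}

By averaging, we may assume that the algorithm is deterministic. Call the edge or dummy chosen by a
sample its \emph{outcome}. The $m$ outcomes are independent of $p$, $a$ and $\beta$. Set
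$c_0=d^{-8}/(32\mathrm e)$.

\begin{proposition}\label{prop:forest}
If $m\le c_0k/\eps$, then $G[U]$ is a forest with probability at least $0.99$.
\end{proposition}
\begin{proof}
If $G[U]$ contains a cycle, it contains a path on $g$ vertices. Since $k<2d^{g+2}$, the graph $G$ has
at most $kd^{g-1}\le2d^{2g+1}$ such paths. A single outcome touches a given path with probability at
most $4\eps\cdot gd/|E|\le16\eps g/k$, and the path lies in $U$ only if at least $g/2$ outcomes touch
it. This has probability at most
\[
  \binom m{g/2}\Big(\frac{16\eps g}k\Big)^{g/2}
  \le\Big(\frac{32\mathrm e\,\eps m}k\Big)^{g/2}\le d^{-4g}.
\]
The union bound over paths is $2d^{1-2g}<0.01$.
\end{proof}

\paragraph*{The coupling.}
Draw $p,a,\beta$ and the outcomes. If $G[U]$ is a forest, define $\Delta\in\mathbb Z^k$ as follows.
Set $\Delta_v=0$ outside $U$ and at the smallest vertex of each tree. Then extend along the trees so
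that
\[
  \Delta_u+\Delta_v=\beta_{uv}\qquad\text{for every edge $uv$ of $G[U]$.}
\]
Each step raises the absolute value by at most 1, so $|\Delta_v|\le k$ for all $v$. If $G[U]$ is not
a forest, set $\Delta=0$.

Let $a'\in[B]^k$ be $a+\Delta$ reduced modulo $B$. Since $\Delta$ depends only on $\beta$ and the
outcomes, $a'$ is uniform and independent of $p$, $\beta$ and the outcomes. We may therefore build
the $\YES$ input from $(p,a',\beta)$ and the $\NO$ input from $(p,a,\beta)$, and use the same
outcomes for both.

Except with probability $0.01+k^2/B\le1/50$, the graph $G[U]$ is a forest and $a'=a+\Delta$ without
reduction. Suppose this happens. The two inputs then have equal thresholds on all edges of $G[U]$,
so their labeled samples are identical. On any other edge $uv$, at most one endpoint is in $U$, so
both thresholds are within $k$ of $a_u+a_v$. Hence the two functions can differ only at the strings
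\[
  \Enc(u,p_u,v,p_v,y)\qquad\text{with }\{u,v\}\not\subseteq U\text{ and }|y-a_u-a_v|\le k .
\]
Call these strings \emph{revealing}. It remains to show that the run on the $\NO$ input queries a
revealing string with probability at most $1/50$.

For this, condition only on the outcomes, on $\beta$, and on $(p_v,a_v)$ for $v\in U$. This fixes the
labeled samples of the $\NO$ input. The passwords and keys outside $U$ remain uniform and independent.

\paragraph*{Non-adaptive queries.}
The queries are now fixed. For an edge $uv$ with an endpoint outside $U$, the sum $a_u+a_v$ takes
any given value with probability at most $1/B$. So some query is revealing with probability at most
$2^{k/2}(2k+1)/B\le1/50$.

\paragraph*{Adaptive queries.}
Let $\tilde f$ be the $\NO$ function, changed to equal $-1$ on every encoded tuple with an endpoint
outside $U$. The conditioning fixes $\tilde f$, so it also fixes the queries that the algorithm makes
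when answered by $\tilde f$. A query with an endpoint outside $U$ has both passwords correct with
probability at most $1/|\cP|$. There are at most $|\cP|/50$ queries, so with probability at least
$49/50$ this holds for none of them. In that case the real function gives the same answers as
$\tilde f$, the real run makes these same queries, and none is revealing. This proves
Lemma~\ref{lem:indist}. \qed

\subsection{Proof of the Embedding (Lemma~\ref{lem:embed})}\label{sec:embed}

The main difficulty is to make a linear function check the passwords. Giving each vertex its own
block of password bits would take $k\log|\cP|=\Theta(rk\log k)$ coordinates, and the resulting lower
bound would be only $\Omega(n/\log n)$. We use $O(rk)$ coordinates by storing each digit in a single
Fourier coefficient of a Boolean function.

Our circuits use NOT gates and two-input AND gates. We need two facts about them. Every Boolean
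function of $\ell$ bits has a circuit with $O(2^\ell/\ell)$ gates \cite{Lup58}. The indicator vector
in $\zo^{2^\ell}$ of an $\ell$-bit input can be computed by a binary tree of $O(2^\ell)$ gates.

\begin{lemma}[Password Code]\label{lem:code}
There is a map $\phi\colon[k]\times\cP\to\zo^{4rk}$, computed by a circuit with $O(rk)$ gates, with
the following property. For every $p\in\cP^k$ there is a linear function $\Lambda$ such that, for
every vertex $v$, the function $\pi\mapsto\Lambda(\phi(v,\pi))$ has its unique minimum at $\pi=p_v$.
\end{lemma}
\begin{proof}
We first handle a single digit for $T^4$ vertices. Let $\Sigma$ be the family of subsets of $[4s+1]$
with more than $2s$ elements, so $|\Sigma|=2^{4s}=T^4$. For $\tau\in\Sigma$ let
$\chi_\tau(x)=\prod_{i\in\tau}x_i$. For $\xi\colon\pmset^{4s+1}\to\R$, write
$\widehat\xi(\tau)=\E[\xi\chi_\tau]$, the expectation being over a uniform input.

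For $\sigma\in\Sigma$ and an integer $0\le j<T^2$, fix a function
$b_{\sigma,j}\colon\pmset^{4s+1}\to\pmset$ that depends only on the coordinates in $\sigma$ and
equals $+1$ on a $j/T^2$ fraction of inputs. It exists because $T^2$ divides $2^{|\sigma|}$. The
$\zo$-valued function $\xi_{\sigma,j}=(1+\chi_\sigma b_{\sigma,j})/2$ also depends only on the
coordinates in $\sigma$, and
\begin{equation}\label{eq:fourier}
  \widehat{\xi_{\sigma,j}}(\sigma)=\frac j{T^2}-\frac12,
  \qquad\qquad
  \widehat{\xi_{\sigma,j}}(\tau)=0\quad\text{for }\tau\not\subseteq\sigma .
\end{equation}
Encode a digit $0\le j<T$ by the pair of truth tables
\[
  \psi(\sigma,j)=(\xi_{\sigma,j},\ \xi_{\sigma,j^2})\in\zo^{4T^4}.
\]
Given target digits $(j_\tau)_{\tau\in\Sigma}$ and a number $M$, define the linear functions
\[
  \lambda_\tau(\xi,\xi')=\widehat{\xi'}(\tau)-2j_\tau\widehat\xi(\tau),
  \qquad\qquad
  \lambda=\sum_{\tau\in\Sigma}M^{|\tau|}\lambda_\tau .
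\]
By \eqref{eq:fourier}, only subsets of $\sigma$ contribute to $\lambda(\psi(\sigma,j))$. Therefore
\[
  \lim_{M\to\infty}M^{-|\sigma|}\lambda(\psi(\sigma,j))
  =\lambda_\sigma(\psi(\sigma,j))
  =\frac{(j-j_\sigma)^2}{T^2}+(\text{a term independent of }j).
\]
So for large $M$ and every $\sigma$, the function $j\mapsto\lambda(\psi(\sigma,j))$ has its unique
minimum at $j_\sigma$.

Now identify $[k]$ with $\Sigma\times[T^8]$, numbering the two factors with $4s$ and $8s$ bits. View
$\zo^{4rk}$ as an array with $T^8$ rows and $r$ columns, whose cells hold $4T^4$ bits each. For
$v=(\sigma,i)$, let $\phi(v,\pi)$ contain $\psi(\sigma,\pi_1),\dots,\psi(\sigma,\pi_r)$ in row $i$,
and zeros elsewhere. To the cell in row $i$ and column $c$, apply the function $\lambda$ whose target
$j_\tau$ is the $c$-th digit of $p_{(\tau,i)}$. Let $\Lambda$ be the sum over all cells. Zero cells
contribute nothing, so $\Lambda$ has the required property.

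Each bit of $\psi$ is a function of $5s$ input bits, so the $r$ copies of $\psi$ cost $O(rT^9)$
gates. The indicator vector of $i$ costs $O(T^8)$ gates. Each of the $4rk$ output bits then costs one
AND gate. Since $k=T^{12}$, the total is $O(rk)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Define a \emph{vertex circuit} which reads $(v,\pi)$ in binary and computes three things:
\begin{itemize}
\item the indicator vector $\mathbf 1_v\in\zo^k$;
\item the code $\phi(v,\pi)$;
\item a list of the neighbors of $v$, padded to length $d$ with copies of $v$.
\end{itemize}
The list has $d\log k$ bits, each costing $O(k/\log k)$ gates, so the vertex circuit has $O(rk)$
gates. The full circuit reads $(u,\pi,v,\pi',y)$ in binary and runs separate vertex circuits on
$(u,\pi)$ and $(v,\pi')$. It uses $O(\log k)$ more gates to test that $u<v$ and that $v$ is on the
list of $u$. Thus it outputs 1 exactly on $\cX$.

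Let $\Enc(u,\pi,v,\pi',y)$ consist of all input bits, all gate values, and one extra bit for each AND
gate, holding the XOR of that gate's inputs. This string has length at most $C_1rk$ for a suitable
$C_1$. Pad it with zeros to length $n$. It is nonzero because the output bit is 1.

As in the usual reductions to Subset Sum, the image of $\Enc$ is the set of $\zo$-solutions of a
linear system. For a NOT gate with input $x$ and value $z$, require $z=1-x$. For an AND gate with
inputs $x,x'$, value $z$ and extra bit $z'$, require $x+x'=2z+z'$. Finally, require the output to be
1 and the padding to be 0. Since the cube is finite, a generic linear combination of these equations
gives an affine function $\Chk$ whose zeros in $\zo^n$ are exactly the image of $\Enc$. The fixed
labeling outside the image is $\sign(\Chk)$.

For item 1, note that any real function of $u$ is linear in $\mathbf 1_u$, and likewise for $v$. So
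there are linear functions on $\R^n$ whose values at $z=\Enc(u,\pi,v,\pi',y)$ are
\begin{align*}
  \Wrong(z)&=\Lambda(\phi(u,\pi))-\Lambda(\phi(u,p_u))+\Lambda(\phi(v,\pi'))-\Lambda(\phi(v,p_v)),\\
  \Unlock(z)&=y-a_u-a_v .
\end{align*}
By Lemma~\ref{lem:code}, $\Wrong(z)$ is zero if both passwords are correct and positive otherwise.
Choosing $M_1$ large, and then $M_2$ larger, gives
\[
  f_{p,\theta}=\sign(M_2\cdot\Chk-M_1\cdot\Wrong+\Unlock)\qquad\text{on all of }\zo^n .
\]

For item 2, consider the coordinates belonging to the first vertex circuit, including its inputs and
extra bits. When $\pi=p_u$, this block is determined by $u$, so its values span dimension at most
$k$. The same holds for the second vertex circuit. Apart from the padding, there are only
$k+O(\log k)$ other coordinates. The total dimension is at most $3k+O(\log k)<4k$.
\end{proof}

\section{Upper Bound Proof}\label{sec:ub}

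The upper bounds in Theorem~\ref{thm:main} are those of \cite{CFHPS26}. Here we prove
Theorem~\ref{thm:tradeoff}(b). We make no claim about running time.

The tester keeps a guess $\mu$ for the distribution $\cD$, and uses queries to find a halfspace $h$
that fits $f$ on a fine net for $\mu$. If $f$ is far under $\cD$, it soon samples some mistakes of
$h$. Either these prove that $f$ is not a halfspace, or they all lie in a region of tiny
$\mu$-measure between two halfspaces. We show that the second event would be extremely unlikely for
samples from $\mu$. Observing it therefore lets the tester improve its guess, and the guess can
improve only a bounded number of times.

\subsection{Small Disagreement Regions}

The hypercube enters through the following form of Chow's argument \cite{Cho61}. What matters is
that the bound does not depend on $N$.

\begin{proposition}\label{prop:chow}
Fix $h\colon\pmset^n\to\pmset$ and $x_1,\dots,x_N\in\pmset^n$, with repetitions allowed. For a
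halfspace $h'$, let $I(h')=\{i:h'(x_i)\ne h(x_i)\}$. For every integer $b\ge0$, there are at most
$(2b+1)^{n+1}$ distinct sets $I(h')$ of size at most $b$.
\end{proposition}
\begin{proof}
Let $z_i=-h(x_i)\cdot(x_i,1)\in\pmset^{n+1}$. Write $h'(x)=\sign\inn{w,(x,1)}$, perturbing the
constant term so that the inner product is never zero on the cube. Then $\inn{w,z_i}$ is positive for
$i\in I(h')$ and negative otherwise. So $I(h')$ is the unique set $I$ maximizing
$\inn{w,\sum_{i\in I}z_i}$, and no other set has the same sum. A sum of at most $b$ of the $z_i$ lies
in $\{-b,\dots,b\}^{n+1}$.
\end{proof}

Fix positive integers $t$ and $k$. For a distribution $\mu$ on $\pmset^n$ and a halfspace $h$, let
$\cT(\mu,h)$ be the set of tuples $(x_1,\dots,x_k)$ for which some halfspace $h'$ satisfies
\[
  \dist_\mu(h,h')\le2^{-t}\qquad\text{and}\qquad h'(x_j)\ne h(x_j)\text{ for all }j\in[k].
\]

\begin{lemma}\label{lem:rare}
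$\mu^k(\cT(\mu,h))\le2\,(6k+1)^{n+1}\,(3\cdot2^{-t})^k$.
\end{lemma}
\begin{proof}
Draw $N=k2^t$ independent points from $\mu$. Let $A$ be the event that $[k]\subseteq I(h')$ for some
halfspace $h'$ with $|I(h')|\le3k$.

Suppose the first $k$ points form a tuple in $\cT(\mu,h)$, and fix a halfspace $h'$ witnessing this.
The expected number of remaining points on which $h'\ne h$ is at most $k$, so there are at most $2k$
of them with probability at least $1/2$. Hence $\Pr[A]\ge\mu^k(\cT(\mu,h))/2$.

By symmetry, $\Pr[A]$ does not change if $[k]$ is replaced by a uniformly random $k$-subset of $[N]$.
Such a subset lies in a given set of size at most $3k$ with probability at most $(3k/N)^k$.
Proposition~\ref{prop:chow} now gives $\Pr[A]\le(6k+1)^{n+1}(3\cdot2^{-t})^k$.
\end{proof}

\subsection{The Tester}

For a sufficiently large absolute constant $C_2$, set
\[
  t=\big\lfloor\tfrac12\log q\big\rfloor,\qquad
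  k=\lceil C_2\,\kappa\log\kappa\rceil,\qquad
  R=\Big\lceil\frac{48n}{\eps t}\Big\rceil .
\]
Since $n$ is large and $q\ge(n/\eps)^{10}$, we have $t\ge96$ and $R\le n/\eps\le2^{t/4}$. Also
$t\ge n/(3\kappa)$ and $\kappa\ge2$, so
\[
  kt/4\ \ge\ (C_2/12)\,n\log\kappa\ \ge\ 1+(n+1)\log(6k+1).
\]
As $3\le2^{t/4}$, Lemma~\ref{lem:rare} gives
\begin{equation}\label{eq:rare}
  \mu^k(\cT(\mu,h))\le2^{-kt/2}\qquad\text{for all $\mu$ and $h$.}
\end{equation}

A \emph{net} for $\mu$ is a set $Q\subseteq\pmset^n$ such that any two halfspaces agreeing on $Q$ are
within distance $2^{-t}$ under $\mu$. Proposition~\ref{prop:chow}, applied to the whole cube, shows
that there are at most $2^{2n^2}$ halfspaces. So $4n^22^t$ random points from $\mu$ fail to form a
net with probability at most $2^{4n^2}\mathrm e^{-4n^2}<1$, and a net of at most this size exists.

The tester keeps a weight function $W$ on $\pmset^n$, initially $2^{-n}$ everywhere. In round
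$i=1,\dots,R$, the total weight is $i$, and the tester does the following.
\begin{enumerate}
\item Let $\mu=W/i$. Query $f$ on a net $Q$ for $\mu$ of size at most $4n^22^t$. If no halfspace
agrees with $f$ on $Q$, reject. Otherwise let $h$ be one that does.
\item Draw samples until $k$ of them are mislabeled by $h$. Call these $x_1,\dots,x_k$.
\item For $j\in[k]$, let $\nu_j$ be the law of the $j$-th entry of a tuple drawn from $\mu^k$,
conditioned on the tuple lying in $\cT(\mu,h)$ and beginning with $x_1,\dots,x_{j-1}$. If there is no
such tuple, let $\nu_j=\mu$. Add $\frac1k\sum_j\nu_j$ to $W$.
\item If no halfspace agrees with $f$ on $Q\cup\{x_1,\dots,x_k\}$, reject. Otherwise the round
\emph{passes}.
\end{enumerate}
The tester accepts if all $R$ rounds pass, or if it is about to exceed a budget of $6Rk/\eps$ samples.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b)]
The number of queries is at most $4Rn^22^t\le4(n/\eps)^3\sqrt q\le q$. The number of samples is at
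most $6Rk/\eps=O(\kappa^2\log\kappa/\eps^2)$. A halfspace is never rejected.

Now let $f$ be $\eps$-far under $\cD$, and run the tester without its sample budget. We track the
potential
\[
  \Phi=\E_{x\sim\cD}[\log W(x)].
\]
It starts at $-n$, never decreases, and is always at most $\log(R+1)\le n$.

Condition on the history up to the start of step 2 in some round. Let $\cD'$ be $\cD$ conditioned on
$h\ne f$, an event of probability greater than $\eps$. The points $x_1,\dots,x_k$ are independent
draws from $\cD'$. Using $W\le R\mu$ and concavity of the logarithm, step 3 raises $\Phi$ by
\[
  \E_{x\sim\cD}\Big[\log\Big(1+\frac1k\sum_{j}\frac{\nu_j(x)}{W(x)}\Big)\Big]
  \ \ge\ \frac\eps k\sum_{j}\E_{x\sim\cD'}\Big[\log\Big(1+\frac{\nu_j(x)}{R\mu(x)}\Big)\Big].
\]
The distribution $\nu_j$ depends only on $x_1,\dots,x_{j-1}$, so it is independent of $x_j$. The
expected increase is therefore at least $(\eps/k)\,\E[S]$, where
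\[
  S=\sum_{j=1}^k\log\Big(1+\frac{\nu_j(x_j)}{R\mu(x_j)}\Big)\ge0 .
\]

Suppose the round passes. Then some halfspace agrees with $h$ on the net and disagrees with it at
every $x_j$, so $(x_1,\dots,x_k)\in\cT(\mu,h)$. Since $\mu$ has full support, the chain rule and
\eqref{eq:rare} give
\[
  \prod_{j=1}^k\frac{\nu_j(x_j)}{\mu(x_j)}=\frac1{\mu^k(\cT(\mu,h))}\ge2^{kt/2}.
\]
Thus $S\ge kt/2-k\log R\ge kt/4$.

So the expected increase of $\Phi$ in a round is at least $\eps t/4$ times the probability that the
round passes. The total increase is at most $2n$. Hence the expected number of rounds that pass is at
most $8n/(\eps t)\le R/6$, and all $R$ pass with probability at most $1/6$. The expected number of
samples is at most $Rk/\eps$, so the budget is exceeded with probability at most $1/6$. The tester
rejects with probability at least $2/3$.
\end{proof}

\subsection*{Disclosure of AI Use}

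The proofs and text of this paper were produced by an AI system.

\appendix

\section{Lower Bound Proof over the Reals}\label{app:reals}

A lower bound for the hypercube does not transfer to $\R^n$, where the tester has more points to
query. In particular, it can query any linear combination of its samples. We therefore need a NO
function that behaves like a halfspace on the whole span of a small sample. On the other hand, a
password can now be a single real number. All functions and algorithms are taken to be measurable.

\begin{theorem}\label{thm:reals}
Every distribution-free halfspace tester over $\R^n$ draws more than $(n-2)/(400\eps)$ samples,
however many queries it makes.
\end{theorem}

\subsection{Lower-Bound Construction}

Let $n'=n-2$, and write points as $(x,\pi,y)\in\R^{n'}\times\R\times\R$. Let $N=64(n+1)$. Fix
$v_1,\dots,v_N\in\R^{n'}$ such that any $n'$ of them are linearly independent. Independently choose a
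password $p\sim\mathcal N(0,I_{n'})$, a key $a\sim\mathcal N(0,B^2I_{n'})$, and a uniform
$\beta\in\zo^N$. Here $B$ is a large number, chosen below.

If $x=\sum_ic_iv_i$ with at most $n'/2$ nonzero coefficients, then this sparse representation is
unique, and we set $b(x)=\sum_ic_i\beta_i$. For all other $x$, set $b(x)=0$. Define
\[
  \theta(x)=\inn{a,x}\quad\text{under }\YES,
  \qquad\qquad
  \theta(x)=\inn{a,x}+b(x)\quad\text{under }\NO,
\]
and in both cases let
\[
  f(x,\pi,y)=
  \begin{cases}
    \sign(\pi-\inn{p,x})&\text{if }\pi\ne\inn{p,x},\\
    \sign(y-\theta(x))&\text{if }\pi=\inn{p,x}.
  \end{cases}
\]
With probability $4\eps$, the distribution $\cD$ picks a uniform $i\in[N]$ and outputs
$z_i=(v_i,\inn{p,v_i},\theta(v_i)-\beta_i)$, whose label is $+1$ exactly when $\beta_i=0$. Otherwise
it outputs the origin.

\subsection{Completing the Proof}

Suppose a tester draws $m\le n'/(400\eps)$ samples.

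\paragraph*{The tester accepts $\YES$.}
The function $f$ is not itself a halfspace, but it is the pointwise limit of the halfspaces
\[
  f_j(x,\pi,y)=\sign\big(j(\pi-\inn{p,x})+y-\inn{a,x}\big).
\]
A halting run on $(f,\cD)$ sees finitely many values of $f$, so it is the same as the run on
$(f_j,\cD)$ for all large $j$. By dominated convergence, the tester accepts $(f,\cD)$ with probability
at least $2/3$.

\paragraph*{The tester rejects $\NO$.}
Here $z_i=(v_i,\inn{p,v_i},\inn{a,v_i})$ does not depend on $\beta$. By
Proposition~\ref{prop:random} with $\ell=n+1$, the function is $\eps$-far with probability at least
$0.99$. So the tester accepts with probability at most $1/3+0.01$.

\paragraph*{The two cases are indistinguishable.}
Let $J$ be the set of sampled indices. Its expected size is at most $n'/100$, so $|J|\le n'/2$ except
with probability $1/50$. Fix such a sequence of sampled indices and dummies, together with $\beta$ and
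the tester's coins. Let $V=\operatorname{span}\{v_i:i\in J\}$. In both cases $\theta$ is linear on
$V$, so its restriction to $V$ is determined by $\vartheta=(\theta(v_i))_{i\in J}$.

Let $\tilde f(x,\pi,y)$ equal $f(x,\pi,y)$ if $x\in V$, and $\sign(\pi-\inn{p,x})$ otherwise. We claim
that the runs on $f$ and $\tilde f$ agree almost surely. Condition on $a$ and on the orthogonal
projection of $p$ onto $V$. This fixes the labeled samples, so the tester becomes a fixed binary
decision tree with countably many nodes. If a node queries $(x,\pi,y)$ with $x\notin V$, then
$\inn{p,x}$ is a nondegenerate Gaussian, and it equals $\pi$ with probability 0. So almost surely $f$
and $\tilde f$ agree at every node, proving the claim.

The samples and $\tilde f$ are determined by $(p,\vartheta)$, by the same rule in both cases. The
vector $\vartheta$ is Gaussian and independent of $p$. Its covariance is $B^2$ times the nonsingular
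Gram matrix of $(v_i)_{i\in J}$. Its mean is $0$ under $\YES$ and $(\beta_i)_{i\in J}$ under $\NO$.
The total variation distance between these Gaussians tends to 0 as $B\to\infty$. There are finitely
many pairs $(J,\beta)$, so one choice of $B$ makes it at most $1/50$ for all of them.

The acceptance probabilities on $\YES$ and $\NO$ thus differ by at most $1/25$. This contradiction
proves Theorem~\ref{thm:reals}. \qed

\section{Technicalities for Completing Theorems~\ref{thm:main} and~\ref{thm:tradeoff}}\label{app:tech}

\paragraph*{Dependence on $\delta$.}
We show that $m=\Omega(\log(1/\delta)/\eps)$, both over $\R^n$ and over $\pmset^n$ with
$q\le2^{n/2}$. Fix $z_0\in\pmset^n$. The YES input is the constant halfspace $-1$, with all
probability mass on $z_0$.

For the NO input, choose $z$ uniformly from $\pmset^n\setminus\{\pm z_0\}$, or from the unit sphere if
the domain is $\R^n$. Let $f$ equal $+1$ exactly on $\{z,-z\}$. Give mass $2\eps$ to each of
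$z,-z,-z_0$, and mass $1-6\eps\ge2\eps$ to $z_0$. The positive pair and the negative pair have the
same midpoint, so every halfspace mislabels one of these four points. Thus $f$ is $\eps$-far.

The run on the YES input is independent of $z$, so it queries $z$ or $-z$ with probability at most
$1/9$. On the NO input, all samples equal $z_0$ with probability $(1-6\eps)^m$, and the tester then
behaves as on the YES input until it queries $\pm z$. Therefore
\[
  \delta\ge(1-6\eps)^m\Big(\frac23-\frac19\Big).
\]
Since $\eps\le1/8$ and $\delta\le1/3$, this gives $m=\Omega(\log(1/\delta)/\eps)$. Together with
Theorem~\ref{thm:reals}, it proves Theorem~\ref{thm:main}(a).

\paragraph*{Parameters for adaptive queries.}
On the distributions of Section~\ref{sec:lb}, the acceptance probabilities of a correct tester differ
by at least $1/3-0.01>1/25$. So a tester within either query bound of Lemma~\ref{lem:indist} draws
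more than $c_0k/\eps$ samples.

If $\kappa$ is below any fixed constant, the previous paragraph already proves
Theorem~\ref{thm:tradeoff}(a). Otherwise let $k$ be the largest power of $2^{12}$ not exceeding
$\kappa\log\kappa/(25C_1)$, and let
\[
  r=\Big\lceil\frac{12\log(50q)}{\log k}\Big\rceil,\qquad\text{so that}\qquad q\le k^{r/12}/50 .
\]
For large $\kappa$ we have $\kappa\le k\le n\le q$. Hence $r\le25\log q/\log\kappa$ and
$C_1rk\le\kappa\log q=n$. The construction applies, and the tester draws
$\Omega(k/\eps)=\Omega(\kappa\log\kappa/\eps)$ samples. This proves Theorem~\ref{thm:tradeoff}(a).
For $q=n^C$ with $C\ge1$ and large $n$, we have $\kappa\log\kappa\ge n/(2C)$, which gives
Theorem~\ref{thm:main}(b).

\paragraph*{Parameters for non-adaptive queries.}
Take $r=1$, and let $k$ be the largest power of $2^{12}$ not exceeding $n/C_1$. Then
$2^{k/2}\ge2^{cn}$ for $c=2^{-13}/C_1$, and Lemma~\ref{lem:indist} gives a lower bound of
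$\Omega(n/\eps)$ samples. With the dependence on $\delta$ above, this proves
Theorem~\ref{thm:main}(c).

\end{document}
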